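\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Situation}
\numberwithin{equation}{section}

\title[Descent of uniformly positive $F$-signature]{On the descent of uniformly positive $F$-signature under pure morphisms}
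\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Yamaguchi proved that if the mod $p$ reductions of a complex klt type singularity have uniformly positive $F$-signature, then the same holds for its pure local subrings. In this paper, we give a short proof of their theorem by comparing splitting ideals and counting sections on a projective compactification. The proof does not use the klt hypothesis. It needs no minimal model program, resolution of singularities, ultraproducts or differential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $F$-signature of an $F$-finite local domain $R$ of characteristic $p>0$ measures how much of the Frobenius pushforward $F^e_*R$ is free. If $a_e(R)$ is the maximal rank of a free direct summand of $F^e_*R$, then
\[
s(R)=\lim_{e\to\infty}\frac{a_e(R)}{\operatorname{rank}F^e_*R}.
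\]
This invariant was introduced by Huneke--Leuschke \cite{HL02}, and Tucker \cite{Tuc12} showed that the limit exists. By Aberbach--Leuschke \cite{AL03}, it is positive exactly when $R$ is strongly $F$-regular.

Now let $R$ be a local domain essentially of finite type over $\C$. When $R$ is defined over $\Z$, one sets
\[
s(R)=\liminf_{p\to\infty}s(R\bmod p);
\]
see Definition \ref{def:char0} for the general case. Carvajal-Rojas, Schwede and Tucker \cite[Question 5.9]{CRST18} asked whether $s(R)>0$ whenever $\Spec R$ is of klt type. Takagi and Yamaguchi \cite{TY25} settled the case of reductive quotient singularities, and reduced the question to Gorenstein rings, by means of a descent theorem for pure homomorphisms. Here a map of $R$-modules is \textit{pure} if it stays injective after tensoring with any $R$-module. The purpose of this paper is to give a short proof of their theorem, in the following form.

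\begin{thm}[Theorem \ref{thm:main}; cf.~{\cite[Theorem 1.3]{TY25}}]\label{thm:intro}
Suppose that $(R,\m)$ and $(S,\n)$ are normal local rings essentially of finite type over $\C$ and that $R\to S$ is a pure local homomorphism of $\C$-algebras. If $s(S)>0$, then $s(R)>0$.
\end{thm}

The residue fields are arbitrary. In \cite{TY25} it is also assumed that $\Spec S$ is of klt type; we do not need this assumption.

The main obstacle is that purity can be lost under reduction modulo $p$ (see \cite{HJPS23}). The known proofs get around it by first showing that $\Spec R$ is of klt type, which is a theorem of Zhuang \cite{Zhu24}. From there, the original proof uses the finite generation of the anti-canonical ring of $R$ \cite{BCHM10}, ultra-$F$-regularity, local $F$-alpha invariants and a form of Izumi's theorem that is uniform in $p$.

A shorter route has since become available. After partial results of Liu--Pande \cite{LiP26}, the question of \cite{CRST18} was answered affirmatively by Ajit--Apsley \cite{AA26} and by Luo--Polstra \cite{LuP26}; see also Trung--Truong \cite{TT26}. Both \cite{AA26} and \cite{LuP26} combine the strong $F$-regularity of reductions of klt pairs \cite{Tak04} with differential operators obtained from Taylor expansions. Together with Zhuang's theorem, this gives the theorem of Takagi and Yamaguchi. Ajit and Apsley also reprove Zhuang's theorem without the minimal model program, and show that uniform positivity at a closed point implies klt type. In particular, what is new in Theorem \ref{thm:intro} is the proof rather than the absence of the klt hypothesis.

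Our proof passes directly from $S$ to $R$, and uses none of the results in the last two paragraphs. Apart from the basic properties of $F$-signature, it relies only on duality for the Frobenius morphism, Hilbert polynomials and standard spreading out. We view $S$ as a local ring of a projective variety and measure functions by their \textit{degree}, that is, their pole order at infinity. Let $I_e(-)$ denote the $e$-th splitting ideal, let $R_\mu\to S_\mu$ be a general reduction of $R\to S$, and put $q=p^e$. There are two steps.

The first step (Proposition \ref{prop:descent}) is the containment
\begin{equation}\label{eq:intro}
c^{\lceil q/m\rceil+m}I_e(R_\mu)\subseteq I_e(S_\mu),
\end{equation}
where $c$ is a fixed nonzero element and $m$ is any prescribed positive integer. At the cost of this power of $c$, a splitting of $S_\mu$ can be replaced by one that maps $R_\mu$ into the reduction of a fixed finitely generated $R$-submodule of $S$. On such a submodule, purity is witnessed by finitely many linear forms, and these survive reduction. The idea of applying purity only to a finite module containing the values of the splittings is due to Ajit and Apsley, who use it in their proof of Zhuang's theorem \cite{AA26}. The underlying fact that $q^{-1}$-linear maps contract degrees goes back to Anderson \cite{And00} and Blickle \cite{Bli13}. Our contribution to this step is to obtain suitable splittings from the hypothesis $s(S)>0$ alone. For this we use an easy case of a containment of Hochster--Huneke \cite{HH02}, which we prove in Lemma \ref{lem:powers}.

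The second step (Proposition \ref{prop:count}) is a dimension count. If $a_e(R_\mu)$ is small, then by linear algebra $I_e(R_\mu)$ contains a nonzero element of small degree. By \eqref{eq:intro}, so does $I_e(S_\mu)$, and the multiples of this element force $a_e(S_\mu)$ to be small. Polynomials of small degree are also the test space in \cite{AA26}, where they are handled by differentiation. Upper bounds for the $F$-signature from a single element of $I_e$ appear in Pande \cite{Pan23} for section rings, and in \cite[Section 3]{TY25} in terms of vanishing orders. Using degrees instead of vanishing orders gives one filtration that serves both rings, and this is why neither Izumi's theorem nor differential operators are needed.

\section{Preliminaries}

\subsection{\texorpdfstring{$F$}{F}-singularities}
In this subsection, $k$ is a perfect field of characteristic $p>0$. Throughout the paper, $q$ stands for $p^e$ with $e\ge1$.

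An additive endomorphism $\varphi$ of a domain of characteristic $p$ is \textit{$q^{-1}$-linear} if $\varphi(w^qz)=w\varphi(z)$ for all $w$ and $z$. It extends to every localization by $\varphi(z/w)=\varphi(zw^{q-1})/w$.

\begin{defn}
Let $(R,\m)$ be the localization at a prime ideal of a $d$-dimensional domain of finite type over $k$. The $e$-th \textit{splitting ideal} of $R$ is
\[
I_e(R)=\{f\in R\mid \varphi(f)\in\m\text{ for every $q^{-1}$-linear map }\varphi\colon R\to R\}.
\]
It contains $\m^{[q]}$. The $q$-th powers in $R/\m^{[q]}$ form a field containing $k$, which we denote by $\kappa_e(R)$.
\end{defn}

Write $F^e_*R\cong R^{\oplus a_e(R)}\oplus M$, where $M$ has no nonzero free summand. Then $F^e_*I_e(R)$ corresponds to $\m^{\oplus a_e(R)}\oplus M$. Since $F^e_*R$ has rank $q^d$, we have
\begin{equation}\label{eq:ae}
a_e(R)=\dim_{\kappa_e(R)}R/I_e(R),\qquad s(R)=\lim_{e\to\infty}\frac{a_e(R)}{q^d}.
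\end{equation}
If $s(R)>0$, then $R$ is \textit{strongly $F$-regular} by \cite{AL03}: every nonzero element of $R$ is sent to $1$ by a $q^{-1}$-linear map $R\to R$ for some $q$.

We use duality for the Frobenius morphism in the following form (see \cite[Section 1.3]{BK05} and \cite[Section 4]{SS10}). For a Weil divisor $E$ on a normal variety $Y$, we regard $\sO_Y(E)$ as a sheaf of rational functions. If $\sO$ is a local ring of $Y$, or the coordinate ring of an affine open subset, then $\sO(E)$ denotes the corresponding fractional ideal.

\begin{prop}\label{prop:duality}
Let $Y$ be a normal variety over $k$ and fix a canonical divisor $K_Y$. For each $q$, there is a $q^{-1}$-linear map $T\colon k(Y)\to k(Y)$, the trace of Frobenius, with the following property. For every local ring $\sO$ of $Y$, the $q^{-1}$-linear maps $\sO\to\sO$ are exactly the maps $z\mapsto T(gz)$ with $g\in\sO((1-q)K_Y)$.
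\end{prop}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}\label{sec:reduction}
Any finite collection of complex varieties, coherent sheaves, divisors and maps has a \textit{model} over a finitely generated $\Z$-subalgebra $A\subseteq\C$. We indicate models by a subscript $A$, and their fibers over a closed point $\mu\in\Spec A$ by a subscript $\mu$. A statement holds for \textit{general} $\mu$ if it holds for all closed points of a dense open subset of $\Spec A$.

We use the following standard facts, for $A$ large enough and $\mu$ general (see \cite[\S\S 8--12]{EGA}).
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The reduction of a variety is geometrically integral of the same dimension. Normality, finiteness of morphisms, ampleness, Hilbert polynomials and the nonvanishing of a given function are preserved.
\item\label{R2} For a given Weil divisor $E$ on a normal projective variety $Y$, the sheaf $\sO_Y(E)$ and its space of global sections reduce to $\sO_{Y_\mu}(E_\mu)$ and its space of global sections. A canonical divisor reduces to a canonical divisor.
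\item\label{R3} Let $B_A\subseteq C_A$ be finitely generated $A$-algebras and let $M_A\subseteq C_A$ be a finitely generated $B_A$-submodule. Then $M_\mu\to C_\mu$ is injective. Indeed, $C_A/M_A$ is generically free over $A$ by \cite[Lemma 8.1]{HR74}.
\end{enumerate}

\begin{defn}[{\cite[Definition 4.1]{TY25}}]\label{def:char0}
Let $R=B_\fp$, where $B$ is a domain of finite type over $\C$ and $\fp$ is a prime ideal. Choose a model of $(B,\fp)$ over $A$ and put $R_\mu=(B_\mu)_{\fp_\mu}$ for general $\mu$. The \textit{$F$-signature} $s(R)$ is the supremum of the real numbers $\sigma$ such that $s(R_\mu)\ge\sigma$ for general $\mu$.
\end{defn}

The choice of model does not matter. Any two models agree near $\fp$ after $A$ is enlarged. Enlarging $A$ extends the finite ground field of $R_\mu$, which does not change its $F$-signature \cite[Theorem 5.6]{Yao06}. Finally, by Chevalley's theorem, the image of a dense open subset of the new base contains a dense open subset of the old one.

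\section{Estimates in positive characteristic}

In this section, we prove two estimates that do not involve purity.

\subsection{Powers of divisorial ideals}
Let $C$ be a domain of finite type over a field $k$. A \textit{discriminant} of $C$ is a nonzero element of the form $\det(\Tr(\theta_i\theta_j))$. Here $P\subseteq C$ is a Noether normalization, the $\theta_i\in C$ form a basis of $\Frac(C)$ over $\Frac(P)$, and $\Tr$ is the trace of this field extension. Discriminants exist when $k=\C$, and a general reduction of a discriminant is a discriminant.

The following lemma and its proof are special cases of arguments of Hochster and Huneke; see \cite[Section 6]{HH90} and \cite{HH02}.

\begin{lem}\label{lem:powers}
Let $C$ be a normal domain of finite type over a perfect field $k$ of characteristic $p>0$, and let $c\in C$ be a nonzero multiple of a discriminant. Suppose that $S=C_\fq$ is strongly $F$-regular, where $\fq$ is a prime ideal. Then
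\[
c^{l}S(-lE)\subseteq S(-E)^{l}
\]
for every effective Weil divisor $E$ on $\Spec S$ and every integer $l\ge1$.
\end{lem}

\begin{proof}
Let $P=k[t_1,\dots,t_n]$ and $(\theta_i)$ define a discriminant $\delta$ dividing $c$. For every $q$ we have $\det(\Tr(\theta_i^q\theta_j^q))=\delta^q\neq0$. Hence the $\theta_i^q$ also form a basis, and Cramer's rule gives $\delta^qC\subseteq\sum_iP\theta_i^q$. Every $z\in C$ therefore has an expansion
\[
c^qz=\sum_{\alpha\in\{0,\dots,q-1\}^n}\varphi_\alpha(z)^q\,t^\alpha,\qquad \varphi_\alpha(z)\in C.
\]
The $q^n$ monomials $t^\alpha$ thus span $\Frac(C)$ over $\Frac(C)^q$, so they are a basis. It follows that the expansion is unique and that each $\varphi_\alpha$ is $q^{-1}$-linear. Localizing at the height one primes of $S$, we see that $\varphi_\alpha(S(-qE))\subseteq S(-E)$. Consequently,
\[
c^qS(-qE)\subseteq S(-E)^{[q]}.
\]

Now let $0\ne z\in S(-lE)$. Apply the last containment to $z^{\lceil q/l\rceil}$ and take the $l$-th power. Since $l\lceil q/l\rceil\le q+l$, we obtain
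\[
z^l(c^lz)^q\in\bigl(S(-E)^l\bigr)^{[q]}\quad\text{for every }q.
\]
For some $q$, there is a $q^{-1}$-linear map $S\to S$ sending $z^l$ to $1$. Applying it gives $c^lz\in S(-E)^l$.
\end{proof}

\subsection{A dimension count}
The rest of the paper takes place in the following setting, which we use both over $\C$ and over finite fields.

\begin{setting}\label{setup}
Let $Y$ be a normal, geometrically integral projective variety of dimension $n$ over a perfect field $k$, and let $H$ be an ample effective Cartier divisor on $Y$. Write $Y\setminus\Supp H=\Spec C$ and
\[
V_j=H^0(Y,\sO_Y(jH))\subseteq C\qquad(j\ge0).
\]
These spaces form an increasing filtration of $C$ with $V_iV_j\subseteq V_{i+j}$. Suppose that we are given:
\begin{enumerate}[label=(\roman*)]
\item a $k$-subalgebra $B\subseteq C$ of dimension $d\ge1$ and an integer $r$, such that each of the $k$-algebras $B$ and $C$ is generated by at most $r$ elements of $V_1$;
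\item a prime ideal $\fq\subseteq C$, for which we put $\fp=\fq\cap B$, $(R,\m)=B_\fp$ and $(S,\n)=C_\fq$;
\item a canonical divisor $K_Y$ such that $D:=K_Y+H$ is effective;
\item a nonzero element $c\in V_1\cap C(-D)$ that is a multiple of a discriminant of $C$.
\end{enumerate}
For real $x\ge 0$, put
\[
G(x)=\frac{(H^n)}{n!}\bigl((r+x)^n-r^n\bigr).
\]
This function is continuous and strictly increasing, and $G(0)=0$.
\end{setting}

In characteristic $p$, each of $B$ and $C$ is spanned over its subring of $q$-th powers by the monomials in its generators with all exponents less than $q$. Therefore
\begin{equation}\label{eq:span}
B=B^q\cdot(B\cap V_{rq}),\qquad S=S^q\cdot V_{rq},
\end{equation}
where the products denote the modules generated over $B^q$ and $S^q$, respectively.

\begin{prop}\label{prop:count}
In Situation \ref{setup}, assume that $k$ has characteristic $p>0$. Let $b_e\ge0$ be integers such that $b_e/p^e$ converges to a real number $\varepsilon$ and $c^{b_e}I_e(R)\subseteq I_e(S)$ for all $e$. Then
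\[
s(S)\le G\bigl(\varepsilon+(d!\,s(R))^{1/d}\bigr).
\]
\end{prop}

\begin{proof}
Fix $e$, and put $\kappa=\kappa_e(R)$ and $\lambda=\kappa_e(S)$. The map $R/\m^{[q]}\to S/\n^{[q]}$ embeds $\kappa$ in $\lambda$ over $k$. Consider the $\lambda$-algebra homomorphism
\[
\pi\colon C\otimes_k\lambda\to S/I_e(S).
\]
Its source is a domain because $Y$ is geometrically integral. By \eqref{eq:span}, it is already surjective on $V_{rq}\otimes_k\lambda$.

Choose $x_1,\dots,x_d\in B\cap V_1$ algebraically independent over $k$, and let $j=\lceil(d!\,a_e(R))^{1/d}\rceil$. The number of monomials of degree at most $j$ in the $x_i$ is
\[
\binom{j+d}{d}>\frac{j^d}{d!}\ge a_e(R)=\dim_\kappa R/I_e(R).
\]
Hence some nonzero $f\in k[x_1,\dots,x_d]\otimes_k\kappa$ of degree at most $j$ maps to zero in $R/I_e(R)$. By assumption, $c^{b_e}f$ is then a nonzero element of $V_{b_e+j}\otimes_k\lambda$ in the kernel of $\pi$.

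Thus $\pi$ maps $V_{rq+b_e+j}\otimes_k\lambda$ onto $S/I_e(S)$ and kills the subspace $c^{b_e}f\cdot(V_{rq}\otimes_k\lambda)$, whose dimension is $\dim_kV_{rq}$. By \eqref{eq:ae},
\[
a_e(S)\le\dim_kV_{rq+b_e+j}-\dim_kV_{rq}.
\]
Now divide by $q^n$ and let $e\to\infty$. The assertion follows because $j/q$ tends to $(d!\,s(R))^{1/d}$ and $\dim_kV_i=(H^n)\,i^n/n!+O(i^{n-1})$.
\end{proof}

\section{\texorpdfstring{$F$}{F}-signature under pure morphisms}

In this section, we prove the main theorem.

\begin{thm}\label{thm:main}
Suppose that $(R,\m)$ and $(S,\n)$ are normal local rings essentially of finite type over $\C$ and that $R\to S$ is a pure local homomorphism of $\C$-algebras. If $s(S)>0$, then $s(R)>0$.
\end{thm}

The proof is given after Proposition \ref{prop:descent}. We first extract from purity a statement that can be reduced modulo $p$.

\begin{lem}\label{lem:pure}
In Situation \ref{setup}, assume that $R\to S$ is pure, and let $M\subseteq C$ be a finitely generated $B$-submodule. Then there exist $B$-linear maps $\rho_1,\dots,\rho_a\colon M\to B$ and elements $u_0,\dots,u_a\in C$ with $u_0\notin\fq$ such that
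\begin{equation}\label{eq:pure}
u_0v\equiv\sum_{i=1}^a\rho_i(v)u_i\pmod{\fq}\qquad\text{for all }v\in M.
\end{equation}
\end{lem}

\begin{proof}
Decompose the $R$-module $M_\fp\subseteq S$ as $M'\oplus M''$, where $M'$ is free with basis $u_1,\dots,u_a$ and $M''$ has no nonzero free summand.

Suppose that $M''$ contains a unit $u$ of $S$. The $R$-linear map $R\to S$ sending $1$ to $u$ is pure, and hence so is the map $R\to M''$ through which it factors. A pure map of finitely generated modules over a Noetherian ring splits, and this contradicts the choice of $M''$.

Therefore $M''\subseteq\n$. If $\rho_i\colon M_\fp\to R$ are the coordinates of the projection to $M'$, then $v\equiv\sum_i\rho_i(v)u_i\pmod\n$ for all $v\in M_\fp$. Clearing the denominators of the $\rho_i$ and the $u_i$, which lie in $B\setminus\fp$, gives \eqref{eq:pure}.
\end{proof}

\begin{prop}\label{prop:descent}
In Situation \ref{setup}, assume that $k=\C$, that $R\to S$ is pure and that $s(S)>0$. Fix an integer $m\ge1$. Then there is a model such that, for general $\mu$, the reduced data are again as in Situation \ref{setup}, with the same $n$, $d$, $r$ and $(H^n)$, and
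\[
c_\mu^{\lceil q/m\rceil+m}I_e(R_\mu)\subseteq I_e(S_\mu)\qquad\text{for all }e\ge1.
\]
\end{prop}

\begin{proof}
Choose $N\ge1$ such that $\sO_Y(NH-mD)$ is globally generated, and apply Lemma \ref{lem:pure} to the $B$-module
\[
M=B\cdot V_{N+2r}\subseteq C.
\]

\smallskip
\noindent\textit{Step 1: reduction modulo $p$.}
Take a model of all these data, with $M_A\subseteq C_A$ generated over $B_A$ by a basis of $V_{N+2r}$. After enlarging $A$, we may assume that $\rho_i(M_A)\subseteq B_A$ and that \eqref{eq:pure} holds on $M_A$ modulo $\fq_A$, since both conditions can be checked on generators.

Let $\mu$ be general. By \ref{R3}, the inclusions $B\subseteq C$, $B/\fp\subseteq C/\fq$ and $M\subseteq C$ remain injective after reduction. Together with \ref{R1} and \ref{R2}, this shows that the reduced data are as in Situation \ref{setup}, with the same numerical invariants, and that the following hold:
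\begin{enumerate}[label=(\alph*)]
\item\label{a} $\sO_{Y_\mu}(NH_\mu-mD_\mu)$ is globally generated;
\item\label{b} $M_\mu$ is the $B_\mu$-submodule of $C_\mu$ generated by $H^0(Y_\mu,\sO_{Y_\mu}((N+2r)H_\mu))$;
\item\label{c} for every $v\in M_\mu\setminus\fq_\mu$, there is an $i$ with $\rho_{i,\mu}(v)\notin\fp_\mu$.
\end{enumerate}
Here \ref{c} follows from the reduction of \eqref{eq:pure}, since $u_{0,\mu}\notin\fq_\mu$. Moreover, $s(S_\mu)>0$ for general $\mu$, so $S_\mu$ is strongly $F$-regular. None of these conditions on $\mu$ involves $e$.

We now fix such a $\mu$ and drop it from the notation. Fix $e$ as well, let $T$ be the map of Proposition \ref{prop:duality}, and put
\[
W_j=H^0\bigl(Y,\sO_Y(q(jH-D))\bigr)\qquad(j\ge0).
\]
Since $D$ and $H$ are effective, we have $-qD\le(1-q)K_Y$, so $T$ maps $\sO_Y(-qD)$ into $\sO_Y$. As $T$ is $q^{-1}$-linear and $H$ is Cartier, this gives the first of the containments
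\begin{equation}\label{eq:contract}
T(W_j)\subseteq V_j,\qquad W_jV_{rq}\subseteq W_{j+r}.
\end{equation}
The second is clear from the definitions.

Put $l=\lceil q/m\rceil$, so that $l\le q\le lm\le q-1+m$. Let $f\in R$ satisfy $c^{l+m}f\notin I_e(S)$. We must show that $f\notin I_e(R)$. Multiplying $f$ by a unit of $R$, we may assume that $f\in B$.

\smallskip
\noindent\textit{Step 2: there is an element $h\in W_{N+r}$ with $T(hf)\notin\n$.}
The divisors $K_Y$ and $D$ agree on $\Spec S$. By Proposition \ref{prop:duality}, there is thus an element $g\in S(-(q-1)D)$ with $T(c^{l+m}gf)\notin\n$. Since $c\in S(-D)$, we have $c^mg\in S(-lmD)$. Lemma \ref{lem:powers}, applied to $E=mD$, now yields
\[
c^{l+m}g\in S(-mD)^l.
\]
By \ref{a}, the ideal $S(-mD)^l$ is generated by products of $l$ global sections of $\sO_Y(NH-mD)$. These products lie in $W_N$ because $l\le q\le lm$. Using \eqref{eq:span} and \eqref{eq:contract}, we can therefore write
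\[
c^{l+m}g=\sum_\nu w_\nu^qh_\nu\qquad\text{with }w_\nu\in S,\ h_\nu\in W_{N+r}.
\]
Then $\sum_\nu w_\nu T(h_\nu f)\notin\n$, so one of the $h_\nu$ has the required property.

\smallskip
\noindent\textit{Step 3: descent to $R$.}
By \eqref{eq:span}, \eqref{eq:contract} and \ref{b},
\[
T(hB)\subseteq B\cdot T(hV_{rq})\subseteq B\cdot V_{N+2r}=M.
\]
In particular $T(hf)\in M\setminus\fq$, so \ref{c} provides an $i$ with $\rho_i(T(hf))\notin\fp$. The map
\[
B\to B,\qquad z\mapsto\rho_i(T(hz))
\]
is $q^{-1}$-linear, and its extension to $R$ sends $f$ to a unit. Hence $f\notin I_e(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A pure map is injective, so we regard $R$ as a subring of $S$. We may assume that $R\neq\C$.

We first place ourselves in Situation \ref{setup}. Choose finitely generated $\C$-subalgebras $B\subseteq R$ and $C\subseteq S$ with $B\subseteq C$, such that $R=B_{\m\cap B}$ and $S=C_{\n\cap C}$. Since $S$ is normal, we may replace $C$ by its normalization. Let $Y$ be the normalization of a projective closure of $\Spec C$, and let $H$ be the pullback of the hyperplane at infinity. Choose a canonical divisor $K_Y$ that is effective on the affine open subset $\Spec C$, and a nonzero multiple $c\in C(-K_Y)$ of a discriminant of $C$. After replacing $H$ by a large multiple, $K_Y+H$ is effective, and $V_1$ contains $c$ and finite sets of generators of $B$ and $C$. This gives the data of Situation \ref{setup}, with $\fq=\n\cap C$.

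Since $s(S)>0$, there is an integer $m\ge1$ with $G(2/m)<s(S)$. Take a model as in Proposition \ref{prop:descent} for this $m$. For general $\mu$, Proposition \ref{prop:count} applies with $b_e=\lceil q/m\rceil+m$ and $\varepsilon=1/m$, and gives
\[
G\Bigl(\frac2m\Bigr)<s(S_\mu)\le G\Bigl(\frac1m+\bigl(d!\,s(R_\mu)\bigr)^{1/d}\Bigr).
\]
As $G$ is increasing, $(d!\,s(R_\mu))^{1/d}>1/m$ for general $\mu$. We conclude that
\[
s(R)\ge\frac{1}{d!\,m^d}>0.\qedhere
\]
\end{proof}

\begin{rem}
If $S$ is Gorenstein, then so is $S_\mu$ for general $\mu$, and $D$ is Cartier on $\Spec S$ in Step 2. In that case $S(-lmD)=S(-mD)^l$, so Lemma \ref{lem:powers} and discriminants can be omitted altogether. This covers pure subrings of regular local rings, which is the case that \cite{TY25} applies to reductive quotient singularities.
\end{rem}

\end{document}
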